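\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ex}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Core-Stable Kidney Exchange with a Donor Reserve\\ Independent of Market Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hospitals and countries have reason to leave a kidney exchange when a group of them can do better alone. Cs\'aji and Nguyen proposed to prevent this with additional altruistic donors, and showed that the number needed can be linear in the size of the market. We show that when cycles and chains are unrestricted, the requirement is governed by the number of organizations alone. For $n$ organizations, fewer than $3n/2$ donors guarantee an exactly core-stable exchange on every compatibility graph, however large, and $n-1$ donors can be necessary for every $n\ge3$. For $m$ pairs and a cycle-length bound $\Delta$, the worst-case requirement is $\Theta(n+m/\Delta)$, with absolute constants.

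An exchange meeting our upper bounds can be computed in polynomial time when $n$ is fixed. When $n$ is part of the input, finding a stable exchange with unrestricted cycles is PPAD-hard, even with $2n+m^{0.99}$ donors.
\end{abstract}

\noindent\textbf{Keywords:} kidney exchange; supplemented core; altruistic donors; necklace splitting; PPAD

\section{Introduction}

A kidney exchange platform depends on the hospitals or countries that bring it patient--donor pairs. Each of these organizations cares about its own patients, and any group of them can withdraw and exchange among themselves. The platform would therefore like to choose an exchange in the core, from which no group can profitably withdraw. Transplants are indivisible and side payments are prohibited, so the core may be empty.

\citet{CN} proposed a remedy: the platform adds altruistic donors to whom deviating groups have no access. The value of this remedy depends on how many donors it takes. They proved that logarithmically many suffice in a dense random model with a fixed cycle-length bound. For arbitrary compatibility graphs, they showed that the number can be linear in the size of the market, with or without a bound on cycle length. This suggests that a small reserve is possible only under assumptions about compatibility. Such assumptions are restrictive, because real pools contain many patients who are compatible with almost no donor.

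This paper determines the order of the worst-case reserve as a function of the number of pairs $m$, the number of organizations $n$, and the cycle-length bound $\Delta$. There are three results.

The first and main result concerns unrestricted cycles and chains. On every compatibility graph,
\[
\lfloor 3n/2\rfloor-1
\]
additional donors suffice for an exchange that no coalition blocks (Theorem~\ref{thm:main}). A program of five countries needs at most six donors, whether it has a hundred pairs or a million. The guarantee is optimal within a factor $3/2$: for every $n\ge3$, some economy needs $n-1$ donors (Theorem~\ref{thm:lower-n}). The linear lower bound of \citet{CN} for unrestricted cycles uses disjoint copies of a small example. Our result shows that any such construction must also let the number of organizations grow linearly.

The second result covers every cycle-length bound. The worst-case reserve is
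\[
\Theta\!\left(n+\frac m\Delta\right),
\]
with constants that do not depend on any of the parameters (Theorem~\ref{thm:order}). Market size thus matters only through the limit on the length of an exchange.

The third result concerns computation. For fixed $n$, which is the relevant case for international programs, the exchanges above can be found in polynomial time (Theorem~\ref{thm:alg}). For general $n$ and unrestricted cycles, the problem is PPAD-hard even with far more donors than existence requires (Theorem~\ref{thm:ppad}). The use of a fixed-point theorem in the existence proof therefore reflects a real obstacle.

The upper bounds start from a stable lottery over exchanges, viewed as a circulation. We make it integral one binary digit at a time. At each step, necklace splitting preserves the utility of every organization exactly, at the price of breaking flow conservation in $n$ places. A break at scale $\delta$ costs only $\delta$ donors, and the direction of rounding can be chosen so that earlier breaks add no further cost. The costs form a geometric series, whose sum does not depend on $m$.

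Section~\ref{sec:model} sets out the model and the rounding tools. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds. Section~\ref{sec:comp} treats computation, and Section~\ref{sec:concl} states what remains open. The hardness proof is in the Appendix.

\subsection*{Related Literature}

When each agent owns one pair and cycles are unrestricted, the core is nonempty \citep{SS,RSU}. Organizations with many pairs raise participation problems that are absent from that setting \citep{AR}. For pairwise exchange, \citet{CKM} give a three-organization economy with an empty core, and decide nonemptiness in polynomial time for fixed $n$. For unrestricted cycles, \citet{Benedek} show that the core is nonempty and efficiently computable if utility is transferable. Without transfers, both existence and computation behave differently.

The closest work is \citet{CN}. We take from it the model, the supplemented core, and the plan of rounding a fractional solution obtained from \citet{Scarf}. That plan goes back to \citet{NV}. The upper bounds of \citet{CN} depend on the graph, through its independent odd cycles, a random model, or a representation by few types. Our Theorem~\ref{thm:lower-ring} is a variant of their three-organization lower bound, included to make the dependence on $\Delta$ explicit.

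Our rounding is related to work on matchings with several side constraints. \citet{GZ} patch matchings by a topological argument, and \citet{ARS} use necklace splitting. \citet{HST} reduce to a fractional support of small cycle rank, as we do. A recent preprint on fairness under hard constraints (arXiv:2612.47190) cites a work entitled \emph{Linear additive loss in bipartite matching with strict budgets}. We have not seen the latter, and we claim no priority for the linear order of the rounding bound as such. We prove directly the version needed here, which has a small explicit constant and no loss for any organization. Rounding by binary digits is standard in discrepancy theory \citep{LSV}. The idea of halving repeatedly and keeping the simpler half is due to \citet{SW}.

Fractional stability problems were shown to be PPAD-complete by \citet{Kintali}. \citet{Song} derive hardness of the core in data exchange from stable hypergraph matching, and gap versions of that problem appear in arXiv:2612.10875. Our reduction passes through the same problem, starting from \citet{DFHM}.

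\section{Model and Preliminaries}\label{sec:model}

We use the partition exchange economies of \citet{CN}. The organizations are $N=\{1,\dots,n\}$. The compatibility graph $\G=(V,E)$ is a directed graph without self-arcs, and $m=|V|$. Organization $i$ owns $V^i$, and these sets partition $V$. The subset $U^i\subseteq V^i$ consists of the vertices with a real patient. The other vertices of $V^i$ are the organization's own altruistic donors.

\paragraph{Exchanges.}
Fix $\Delta\in\{2,3,\dots\}\cup\{\infty\}$. An \emph{exchange} $\Ex$ is a family of vertex-disjoint directed cycles of length at most $\Delta$. The utility $u_i(\Ex)$ is the number of vertices of $U^i$ that it covers.

An \emph{additional donor} is a new vertex, owned by no organization, with an arc from every other vertex. A cycle through it represents a chain. As in \citet{CN}, upper bounds count donors who are compatible with the patients to whom they are assigned. Our lower bounds hold even for donors compatible with everyone.

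\begin{definition}
Let $\Ex$ be an exchange that may use additional donors. A nonempty coalition $P\subseteq N$ \emph{blocks} $\Ex$ if some exchange $\Ex'$ in $\G[\bigcup_{i\in P}V^i]$ has $u_i(\Ex')>u_i(\Ex)$ for all $i\in P$. An exchange that is not blocked is \emph{stable}. The \emph{$d$-supplemented core} consists of the stable exchanges with at most $d$ additional donors.
\end{definition}

Let $D(m,n,\Delta)$ be the least $d$ for which the $d$-supplemented core is nonempty in every economy with at most $m$ vertices, at most $n$ organizations, and bound $\Delta$.

A \emph{packing} is a family of vertex-disjoint directed cycles and paths of any lengths. A path may be a single vertex. Deleting $d$ additional donors from an exchange leaves a packing in $\G$ with at most $d$ paths. Conversely, if $\Delta=\infty$, one donor per path turns a packing into an exchange.

\paragraph{Flows.}
The network $H$ has two nodes $v^-,v^+$ and an arc $e_v=(v^-,v^+)$ for every $v\in V$. It also has an arc $(u^+,v^-)$ for every $(u,v)\in E$. A \emph{flow} assigns a value in $[0,1]$ to each arc and need not satisfy conservation. For any real vector $x$ on the arcs, $\partial x$ denotes outflow minus inflow at each node, and $\|\partial x\|$ is its $\ell_1$-norm. A flow with $\partial x=0$ is a \emph{circulation}.

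Integral circulations are exactly the exchanges with $\Delta=\infty$. By total unimodularity, every circulation is a convex combination of integral ones, and so represents a lottery over exchanges. We put $u_i(x)=\sum_{v\in U^i}x(e_v)$. A circulation \emph{belongs to} $P$ if $x(e_v)=0$ whenever the owner of $v$ is outside $P$. For arc weights $w$, we write $w(x)=\sum_a w(a)x(a)$.

An arc is \emph{fractional} if its value is neither $0$ nor $1$. Forests are understood with directions ignored. The \emph{cycle rank} of a set of arcs is the least number of them whose deletion leaves a forest. It equals the dimension of the space of real vectors $g$ supported on the set with $\partial g=0$.

\subsection{Supplementary Lemmas}

We use two published theorems.

\emph{Scarf's theorem} \citep{Scarf}. For each nonempty $P\subseteq N$, let $W(P)\subseteq\mathbb R^P$ be nonempty, closed, bounded above, and closed under decreasing coordinates. Suppose that $t\in W(N)$ whenever there are weights $\lambda_P\ge0$ such that $\sum_{P\ni i}\lambda_P=1$ for all $i$, and $t|_P\in W(P)$ for all $P$ with $\lambda_P>0$. Then there is $t\in W(N)$ such that no $W(P)$ contains a vector exceeding $t|_P$ in every coordinate.

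\emph{The Hobby--Rice theorem} \citep{HR}. For integrable real functions $f_1,\dots,f_k$ on a bounded interval, there is a $\{-1,1\}$-valued step function $\chi$ with at most $k$ sign changes such that $\int\chi f_j=0$ for all $j$.

The first lemma is the analogue for circulations of Lemma~2 in \citet{CN}.

\begin{lemma}\label{lem:target}
There is a vector $b\in\{0,\dots,m\}^n$ such that
\begin{enumerate}
\item[(i)] some circulation $x$ has $u_i(x)\ge b_i$ for all $i\in N$;
\item[(ii)] no circulation $x$ belonging to a nonempty coalition $P$ has $u_i(x)\ge b_i+1$ for all $i\in P$.
\end{enumerate}
For any such $b$ and any $\Delta$, every exchange $\Ex$ with $u_i(\Ex)\ge b_i$ for all $i$ is stable, whether or not it uses additional donors.
\end{lemma}

\begin{proof}
Let $W(P)$ consist of the vectors bounded above by $(u_i(x))_{i\in P}$ for some circulation $x$ belonging to $P$. Take $t$ and $\lambda$ as in Scarf's theorem, and let $x^P$ witness $t|_P\in W(P)$. Put $x=\sum_P\lambda_Px^P$. If $v\in V^i$, an arc incident to $v^-$ or $v^+$ is used only by coalitions containing $i$, so its value is at most $1$. Thus $x$ is a circulation, and $u_i(x)\ge\sum_{P\ni i}\lambda_Pt_i=t_i$. Hence $t\in W(N)$, and the theorem applies.

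Now let $t$ be the vector it provides. Since $0\in W(\{i\})$, we have $0\le t_i\le m$. Then $b_i=\lfloor t_i\rfloor$ satisfies (i) and (ii). A blocking exchange would violate (ii), because utilities of exchanges are integers.
\end{proof}

Let $w_1,\dots,w_k$ be nonnegative arc weights, with $k\ge1$. To \emph{subdivide} an arc is to replace it by a directed path. Each piece keeps the arc's flow value and receives a share of its weight vector. The shares are nonnegative and sum to one. Subdivision changes neither the values $w_j(x)$, nor $\|\partial x\|$, nor the cycle rank of the fractional arcs.

\begin{lemma}[Halving Lemma]\label{lem:half}
Let $\delta=2^{-\ell}$ with $\ell\ge1$. Let $y$ be a flow on any network whose values are multiples of $\delta$ and whose fractional arcs form a forest. After subdivision, there is a flow $y'$ whose values are multiples of $2\delta$, which agrees with $y$ wherever $y$ is integral, and which satisfies
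\[
w_j(y')=w_j(y)\quad(j=1,\dots,k),\qquad \|\partial y'\|\le\|\partial y\|+2k\delta .
\]
\end{lemma}

\begin{proof}
Let $O$ be the set of arcs on which $y/\delta$ is odd. These arcs are fractional, so they form a forest. Repeatedly remove a path joining two leaves. This partitions $O$ into undirected paths such that each node of odd degree in $O$ is an end of exactly one path, and no other node is an end.

Traverse each path from one end to the other. Set $\sigma(a)=1$ if arc $a$ is traversed forward and $\sigma(a)=-1$ otherwise. Lay out the arcs as consecutive unit intervals in the order of traversal, one path after another. Let $f_j$ equal $\sigma(a)w_j(a)$ on the interval of $a$, and take $\chi$ from the Hobby--Rice theorem. Subdivide the arcs at the sign changes of $\chi$, with shares proportional to length.

Put $g=\chi\sigma$ on the pieces of $O$ and $g=0$ elsewhere. Then $w_j(g)=0$ for every $j$. On $O$ the value of $y$ is an odd multiple of $\delta$ in $[\delta,1-\delta]$. Hence both $y+\delta g$ and $y-\delta g$ are flows with values in $2\delta\mathbb Z$ and with the same weights as $y$.

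Two consecutive arcs of a path contribute $0$ to $\partial g$ at their common node, unless $\chi$ changes sign there, in which case they contribute $\pm2$. Therefore $\partial g=\alpha+\beta$, where $\|\beta\|\le2k$, and $\alpha$ is $\pm1$ at the ends of the paths and $0$ elsewhere.

An end $v$ has odd degree in $O$, so $\partial y(v)$ is an odd multiple of $\delta$. It follows that $|\partial y(v)|\ge\delta|\alpha(v)|$ at every node, and hence
\[
|\partial y(v)+\delta\alpha(v)|+|\partial y(v)-\delta\alpha(v)|=2|\partial y(v)|.
\]
Summing over the nodes and applying the triangle inequality gives
\[
\|\partial(y+\delta g)\|+\|\partial(y-\delta g)\|\le2\|\partial y\|+4k\delta .
\]
Take for $y'$ the one of $y\pm\delta g$ with the smaller imbalance.
\end{proof}

\begin{lemma}[Rounding Lemma]\label{lem:round}
Let $x$ be a circulation in $H$ whose fractional arcs have cycle rank at most $r$. There is an integral flow $z$ in $H$ that agrees with $x$ wherever $x$ is integral and satisfies
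\[
w_j(z)\ge w_j(x)\quad(j=1,\dots,k),\qquad\|\partial z\|<2k+r .
\]
\end{lemma}

\begin{proof}
Suppose first that all values of $x$ are multiples of $2^{-\ell}$ for some $\ell\ge1$. Choose at most $r$ fractional arcs whose deletion leaves the fractional arcs a forest. Subdivide each chosen arc into two pieces, one with share zero, and round the value on that piece to a nearest integer. Each rounding changes $\partial x$ by at most $1/2$ at two nodes. The new flow has the same weights, has imbalance at most $r$, and its fractional arcs form a forest.

Apply Lemma~\ref{lem:half} with $\delta=2^{-\ell},\dots,1/4,1/2$ in turn. Integral arcs never change, so the forest condition persists. We obtain an integral flow $y$ on a subdivision of $H$ with $w_j(y)=w_j(x)$ for all $j$ and
\[
\|\partial y\|\le r+2k\left(2^{-\ell}+\dots+\tfrac14+\tfrac12\right)<r+2k .
\]

For each arc $a$ of $H$, let $z(a)$ be the largest value of $y$ on its pieces. The weights are nonnegative, so $w_j(z)\ge w_j(y)$. If the pieces have values $y_1,\dots,y_q$ in order, then
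\[
(z(a)-y_1)+(z(a)-y_q)\le\sum_{s<q}|y_{s+1}-y_s| .
\]
The left side bounds the increase in imbalance at the two ends of $a$. The right side is the imbalance at its interior nodes, which disappear. Thus $\|\partial z\|\le\|\partial y\|$.

A general $x$ is a convex combination of integral circulations, each of which agrees with $x$ wherever $x$ is integral. Approximating the coefficients by dyadic rationals with sum one gives dyadic circulations $x^s\to x$ with the same property. Apply the first part to each $x^s$. There are finitely many integral flows in $H$, so some $z$ occurs infinitely often. This $z$ has the required properties.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We give one construction for each term in $n+m/\Delta$. The first needs vertices whose use is costly to their owner. We begin by showing how to simulate them.

A \emph{signed graph} $\K$ is a directed graph in which every vertex has an owner and a sign $\pm1$. For a packing $\Pi$ in $\K$, let $s_i(\Pi)$ be the sum of the signs of the covered vertices owned by $i$. The economy $\G(\K)$ is obtained by giving each negative vertex $v$ a new \emph{partner} $v'$, with the same owner and with arcs $(v,v')$ and $(v',v)$. All vertices have real patients. The \emph{net utility} $\hat u_i$ is $u_i$ minus twice the number of negative vertices of $i$. A subscript $P$ denotes a sum over $i\in P$.

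\begin{lemma}\label{lem:signed}
Consider $\G(\K)$ with $\Delta=\infty$.
\begin{enumerate}
\item[(a)] Let $\Pi$ be a packing in $\K$ without paths that uses only vertices of $P$. Then $P$ has an exchange with $\hat u_i=s_i(\Pi)$ for all $i\in P$. In particular, every stable exchange has $\hat u_i\ge0$ for all $i$.
\item[(b)] For every exchange with at most $d$ additional donors, there is a packing $\Pi$ in $\K$ with at most $d$ paths such that $\hat u_P\le s_P(\Pi)+2d$ for all $P\subseteq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), match every uncovered negative vertex of $P$ with its partner. The last assertion follows by taking $P=\{i\}$ and $\Pi$ empty.

For (b), delete the donors. A covered partner $v'$ now lies on the two-cycle with $v$ or is an end of a path. Remove these two-cycles and the at most $2d$ partners at ends of paths, and call the result $\Pi$. Apart from the partners at ends of paths, a negative vertex and its partner together contribute $-1$ to net utility if $\Pi$ covers the vertex, and at most $0$ otherwise. A positive vertex contributes $1$ exactly when $\Pi$ covers it.
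\end{proof}

A \emph{transfer from $i$ to $j$} is an isolated two-cycle in $\K$ consisting of a negative vertex of $i$ and a positive vertex of $j$.

\begin{theorem}\label{thm:lower-n}
For every $n\ge3$, there is an economy with $n$ organizations, $O(n^4)$ vertices, and $\Delta=\infty$ whose $(n-2)$-supplemented core is empty.
\end{theorem}

\begin{proof}
Put $h=5n$, $S=(n-1)h$, and $L=(n+4)S$. The signed graph contains $S$ transfers from $i$ to $j$ for each ordered pair $i\ne j$. It also contains a separate gadget for each $g\in\{2,\dots,n\}$.

Gadget $g$ has three \emph{hubs}. For $a\in\{1,2,3\}$, hub $a$ is a directed path of $h$ positive vertices owned by $a$. For $a\ne a'$, a \emph{link} leads from the last vertex of hub $a$ to the first vertex of hub $a'$. Let $g'=3$ if $g=3$, and $g'=2$ otherwise. The two links between hubs $1$ and $g'$ are paths with $2L$ interior vertices of alternating signs:
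\begin{itemize}
\item from hub $1$ to hub $g'$, the positive vertices belong to $g$ and the negative ones to $1$;
\item from hub $g'$ to hub $1$, the positive vertices belong to $1$ and the negative ones to $g$.
\end{itemize}
The other four links are single arcs. The economy has $O(n^4)$ vertices, of which $3S$ lie in hubs. Suppose that some stable exchange uses $d\le n-2$ donors.

\emph{Step 1: total net utility is almost $3S$.} Consider the coalitions $N\setminus\{3\}$, $\{1,3\}$, and $\{2,3\}$. Each contains exactly two hub owners and owns, in every gadget, the whole cycle through their two hubs. On these cycles the signs of the links cancel for every organization. The coalition can therefore give $S$ to each of its two hub owners and $0$ to its other members. With transfers, it can attain every nonnegative integer vector of net utilities with sum $2S$.

Since $\hat u_i\ge0$ for all $i$, such a coalition $P$ blocks unless $\hat u_P\ge2S-|P|+1$. The three coalitions have total size $n+3$, and each organization lies in at most two of them. Adding the three inequalities gives $\hat u_N\ge3S-n/2$.

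\emph{Step 2: some gadget uses a cycle through all three hubs.} Take $\Pi$ from Lemma~\ref{lem:signed}(b), and let $X$ be the number of hub vertices that it covers. Complete links and transfers have total sign zero. A path has at most two incomplete ones, each with total sign at most one. Hence
\begin{equation}\label{eq:total}
s_N(\Pi)\le X+2d\le3S+2d .
\end{equation}
By Step 1, $X\ge3S-n/2-4d>3S-h$. There are $n-1$ gadgets, so some gadget $g$ contains no path of $\Pi$. Each of its hubs is covered entirely or not at all. The bound on $X$ shows that all three are covered. Every cycle in a gadget visits at least two hubs, so a single cycle covers all three. It uses exactly one of the two long links.

\emph{Step 3: some organization blocks alone.} That link contributes $L$ or $-L$ to $s_g(\Pi)$. Organization $g$ owns no link vertices in other gadgets, and its hub and transfer vertices contribute at most $nS$ in absolute value. Thus $|s_g(\Pi)|\ge4S$. If $s_g(\Pi)\le-4S$, then $\hat u_g\le-4S+2d<0$. If $s_g(\Pi)\ge4S$, then \eqref{eq:total} gives
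\[
\hat u_{N\setminus\{g\}}\le(3S+2d)-4S+2d=4d-S<0 .
\]
Both cases contradict Lemma~\ref{lem:signed}(a).
\end{proof}

The second construction follows the argument of \citet[Theorem~1]{CN}, in which the two worst-off organizations block.

\begin{theorem}\label{thm:lower-ring}
For every finite $\Delta\ge2$, we have $D(m,3,\Delta)\ge\lfloor m/(810\Delta)\rfloor$.
\end{theorem}

\begin{proof}
Fix $d\ge0$, and put $q=\lfloor\Delta/2\rfloor$ and $K=18d+3$. We use two kinds of components, in which all vertices have real patients.

A \emph{ring} has vertices $v_1,\dots,v_9$, indexed cyclically and owned by $1,2,3,1,2,3,1,2,3$. Consecutive vertices are joined in both directions by paths of $q$ arcs. The interior of each path belongs to the owner of its first vertex. This gives nine cycles of length $2q$. The only other cycles have length $9q>\Delta$. An exchange within a ring therefore covers at most $8q$ vertices, while any two organizations can obtain $3q$ each.

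An \emph{$(i,j)$-fork} consists of two cycles of length $2q$ with one common vertex. One cycle belongs entirely to $i$. The other has $q$ vertices of $i$ and $q$ vertices of $j$.

Take $K$ rings, and $3K$ forks for each of the six ordered pairs $i\ne j$. Rings have at most $18q$ vertices and forks at most $4q$. The total is at most $90qK\le810\Delta(d+1)$. It remains to show that $d$ donors do not suffice.

A single organization obtains $12qK$ from its forks. Two organizations $i,j$ obtain $15qK$ each by also using the rings. Switching cycles in an $(i,j)$-fork moves $q$ transplants from $i$ to $j$. The pair can thus split $30qK$ into any two multiples of $q$ that are both at least $12qK$.

With $d$ donors, at most $d$ components contain a path, so total utility is at most $44qK+18qd$. The two worst-off organizations together receive at most
\[
\tfrac23(44qK+18qd)=30qK-2q .
\]
Unless one of them blocks alone, each receives at least $12qK$. Raise each of their utilities to the next strictly larger multiple of $q$. The sum is at most $30qK$, so the pair blocks.
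\end{proof}

This proof does not use the bound on the length of chains. The lower bound therefore persists if only cycles are restricted.

\section{Upper Bounds}\label{sec:upper}

\subsection{Unbounded Exchange}

We first show that a few paths can replace any lottery over exchanges.

\begin{theorem}\label{thm:lottery}
Let $w_1,\dots,w_k$ be nonnegative weights on $V$. Suppose that some circulation $x$ satisfies $\sum_vw_j(v)x(e_v)\ge b_j$ for all $j$. Then there is a packing with at most $\lfloor3k/2\rfloor-1$ paths whose covered vertices have $w_j$-weight at least $b_j$ for every $j$.
\end{theorem}

\begin{proof}
Give $e_v$ the weights of $v$, and give all other arcs weight zero. Consider the polytope of circulations with $w_j(x)\ge b_j$ for $j<k$. Replace $x$ by an extreme point of this polytope that maximizes $w_k$. It satisfies all $k$ inequalities.

Its fractional arcs have cycle rank at most $k-1$. Otherwise they would support a vector $g\ne0$ with $\partial g=0$ and $w_j(g)=0$ for $j<k$. Then $x\pm\eta g$ would lie in the polytope for small $\eta>0$, contrary to extremality.

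Lemma~\ref{lem:round} gives an integral flow $z$ with $w_j(z)\ge b_j$ for all $j$ and $\|\partial z\|\le3k-2$. By flow decomposition, its arcs split into arc-disjoint directed cycles and $\|\partial z\|/2\le\lfloor3k/2\rfloor-1$ directed paths of $H$. Along each of these, the arcs $e_v$ alternate with compatibility arcs. Reading off the vertices $v$ gives a cycle or a possibly empty path in $\G$. Each $e_v$ is used at most once, so the result is a packing. It covers exactly the vertices with $z(e_v)=1$.
\end{proof}

\begin{theorem}\label{thm:main}
In every partition exchange economy with $n$ organizations and $\Delta=\infty$, the $(\lfloor3n/2\rfloor-1)$-supplemented core is nonempty. It contains an exchange that is Pareto optimal in the graph extended by the additional donors.
\end{theorem}

\begin{proof}
Take $b$ from Lemma~\ref{lem:target}. Apply Theorem~\ref{thm:lottery} with $k=n$ and with $w_i$ the indicator of $U^i$. Close each path with one additional donor. Every organization $i$ receives at least $b_i$ transplants, so the exchange is stable. Among the exchanges in the extended graph that meet these bounds, one of maximum total utility is stable and Pareto optimal.
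\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also holds when organizations attach arbitrary nonnegative priorities to their patients. Use these priorities as the weights, and use the vector $t$ from the proof of Lemma~\ref{lem:target} in place of $b$.
\end{remark}

\subsection{Bounded Exchange}

The targets in Lemma~\ref{lem:target} protect against deviations of every length. For finite $\Delta$, we only need to shorten the cycles and paths of the packing. We read $m/\infty$ as zero.

\begin{theorem}\label{thm:order}
For all $m$, $n$, and $\Delta$,
\[
D(m,n,\Delta)\le\left\lfloor\frac{3n}2\right\rfloor-1+\frac{2m}\Delta .
\]
Moreover, there are absolute constants $c,m_0>0$ such that $D(m,n,\Delta)\ge c\,(n+m/\Delta)$ whenever $m\ge m_0$ and $3\le n\le m$.
\end{theorem}

\begin{proof}
For the upper bound we may assume that $\Delta$ is finite. Take the packing from the proof of Theorem~\ref{thm:main}, and keep its cycles of length at most $\Delta$. Cut every other component into paths of at most $\Delta-1$ vertices, and close each with a donor.

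A component with $\ell$ vertices needs $\lceil\ell/(\Delta-1)\rceil$ donors. For a path this is at most $1+2\ell/\Delta$. For a cycle we have $\ell>\Delta$, and it is at most $(\ell+\Delta-2)/(\Delta-1)\le2\ell/\Delta$. Summing gives the bound. The same vertices are covered, so the exchange is stable.

For the lower bound, let $\mu$ be the number of vertices in the economy of Theorem~\ref{thm:lower-n} with $n=3$, and put $m_0=1620\mu$. Write $D=D(m,n,\Delta)$.

If $\Delta<\mu$, Theorem~\ref{thm:lower-ring} gives $D\ge m/(1620\Delta)$. This suffices because $n\le m\le\mu m/\Delta$.

If $\Delta\ge\mu$, take $\min\{\lfloor n/3\rfloor,\lfloor m/\mu\rfloor\}$ disjoint copies of that economy, each with three organizations of its own. The bound $\Delta$ excludes no cycle within a copy. After the donors are deleted from a stable exchange, every copy must contain a path, since its own core is empty. Hence $D\ge\max\{1,n/(2\mu)\}$. Theorem~\ref{thm:lower-ring} also gives $2D\ge D+1\ge m/(810\Delta)$.
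\end{proof}

When the graph has few kinds of patients, the packing can be shortened without further donors.

\begin{corollary}\label{cor:types}
Suppose that $V$ is partitioned into $t$ classes and that vertices in the same class have the same in-neighbors. If $\Delta>t$, then $\lfloor3n/2\rfloor-1$ donors suffice.
\end{corollary}

\begin{proof}
Suppose that a component $v_1,\dots,v_\ell$ of the packing has $v_a$ and $v_{a'}$ in the same class, with $a<a'$. Split off the cycle $v_a,\dots,v_{a'-1}$, and join the predecessor of $v_a$, if there is one, to $v_{a'}$. Both new arcs exist, and in particular neither is a self-arc. The covered set and the number of paths are unchanged. Repeat until every component has at most $t$ vertices, and then close each path with one donor.
\end{proof}

For graphs represented by $t$ types, the bound of \citet{CN} is $(3t+1)(\Delta-1)n$. Corollary~\ref{cor:types} removes the dependence on both $t$ and $\Delta$ when $\Delta>t$.

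\section{Computational Results}\label{sec:comp}

The existence proof uses two topological theorems. For fixed $n$, both can be replaced by a search of polynomial size.

\begin{theorem}\label{thm:alg}
For every $\Delta$, a stable exchange with at most $\lfloor3n/2\rfloor-1+2m/\Delta$ additional donors can be computed deterministically in time $m^{O(n)}$.
\end{theorem}

\begin{proof}
Enumerate $b\in\{0,\dots,m\}^n$, and test conditions (i) and (ii) of Lemma~\ref{lem:target} by $2^n$ linear programs. For a vector that passes, compute the extreme point $x$ in the proof of Theorem~\ref{thm:lottery}. Choose a set $B$ of at most $n-1$ fractional arcs such that the other fractional arcs form a forest.

The flow $z$ in that proof agrees with $x$ on the integral arcs. It is determined by $\partial z$ and its values on $B$, because its values on the forest can then be found by removing leaves. The vector $\partial z$ is integral, has $2m$ coordinates, and has norm at most $3n-2$. There are therefore at most $2^{n-1}(4m+1)^{3n}$ candidates. Find one that is an integral flow with $u_i(z)\ge b_i$ for all $i$. Convert it to an exchange as in Theorems~\ref{thm:lottery} and~\ref{thm:order}.
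\end{proof}

The running time cannot be made polynomial in $n$ unless every problem in PPAD can be solved in polynomial time.

\begin{theorem}\label{thm:ppad}
Fix $\xi\in(0,1)$. Given an economy with $\Delta=\infty$, it is PPAD-hard to find a stable exchange with at most $2n+m^{1-\xi}$ additional donors.
\end{theorem}

Such an exchange always exists by Theorem~\ref{thm:main}. The Appendix gives the reduction.

\section{Conclusions}\label{sec:concl}

In the worst case, core stability costs a constant number of donors per organization, plus a constant number for every $\Delta$ pairs. If exchanges can be long, a reserve proportional to the membership of the program suffices for every pool. The ability to organize long exchanges is therefore a substitute for altruistic donors. For $\Delta=2$ or $3$ the worst case remains linear in $m$, and small reserves must rely on the structure of the pool, as in \citet{CN}.

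The leading constant is not settled here. For unrestricted cycles and $n\ge3$, the worst-case reserve lies between $n-1$ and $\lfloor3n/2\rfloor-1$. The entire gap comes from the first step of Lemma~\ref{lem:round}, which pays up to half a donor to open each fractional cycle. We conjecture that $n-1$ donors always suffice.

\appendix

\section{Omitted Proofs for Computational Results}

\subsection{An Intermediate Problem}

A \emph{preference system} consists of agents and projects. Each project has a nonempty set of agents as members. Each agent belongs to at most three projects and ranks them strictly. Fix $\varepsilon=1/100$. An assignment of values $x_e\in[0,1]$ to the projects is \emph{$\varepsilon$-stable} if
\begin{enumerate}
\item[(S1)] $\sum_{f\ni v}x_f\le1+\varepsilon$ for every agent $v$;
\item[(S2)] every project $e$ has a member $v$ with $\sum_{f\succeq_ve}x_f\ge1-\varepsilon$.
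\end{enumerate}
This is an approximate form of stable hypergraph matching. We prove the precise hardness statement that we need.

\begin{lemma}\label{lem:pref}
Finding an $\varepsilon$-stable assignment is PPAD-hard.
\end{lemma}

\begin{proof}
We reduce from \textsc{Pure-Circuit}, which is PPAD-complete \citep{DFHM}. An instance has nodes and gates, and each node is the output of exactly one gate. The task is to give each node a value in $\{0,1,\bot\}$ subject to two rules.
\begin{itemize}
\item A NOR gate has two inputs and one output. The output must be $1$ if both inputs are $0$, and $0$ if some input is $1$.
\item A PURIFY gate has one input and two outputs. At least one output must lie in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs must equal it.
\end{itemize}

Write $\pm\eta$ for an error of absolute value at most $\eta$. Conditions (S1) and (S2) imply
\[
x_e=\min_{v\in e}\Bigl(1-\sum_{f\succ_ve}x_f\Bigr)\pm\varepsilon .
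\]
An agent who ranks $e$ first contributes the term $1$, and no term exceeds $1$. We can therefore use a project as an input any number of times, provided that the new agents rank it first. Below, $a$ and $a'$ are inputs, all other projects are new, and each displayed ranking is that of a new agent.

The ranking $a\succ z$ gives the negation $x_z=1-x_a\pm\varepsilon$. The two rankings $a\succ z$ and $a'\succ z$ give $x_z=1-\max\{x_a,x_{a'}\}\pm\varepsilon$.

The three rankings $a\succ y$, $a\succ y'$, and $y\succ y'\succ z$ give $x_y=1-x_a\pm\varepsilon$ and $x_{y'}=\min\{x_a,1-x_a\}\pm2\varepsilon$. Hence
\[
x_z=A(x_a)\pm4\varepsilon,\qquad\text{where } A(t)=\max\{2t-1,0\}.
\]
Negating the input and the output computes $B(t)=\min\{2t,1\}$ with error $7\varepsilon$. Both $B\circ A$ and $A\circ B$ can thus be computed with error at most $18\varepsilon<1/5$. The function $B\circ A$ is $0$ on $[0,\frac12]$ and $1$ on $[\frac34,1]$. The function $A\circ B$ is $0$ on $[0,\frac14]$ and $1$ on $[\frac12,1]$.

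Represent each node by a project. Read values at most $1/5$ as $0$, values at least $4/5$ as $1$, and all others as $\bot$. Implement NOR by applying $B\circ A$ to $1-\max\{x_a,x_{a'}\}$. Implement the outputs of PURIFY by $B\circ A$ and $A\circ B$. The intervals above show that inputs read as $0$ or $1$ give the required outputs. For any input to PURIFY, the first output is read as $0$ if $x_a\le1/2$, and the second is read as $1$ otherwise.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ppad}}

\begin{proof}
We represent each project by a cycle. Unrestricted exchanges can combine parts of different projects. To control this, we add organizations whose individual rationality forces all parts of a project to be used almost equally often.

\emph{Construction.} Take a preference system, and let $M$ be the largest number of members of a project. Put
\[
R=400,\qquad\gamma=100(M+1),\qquad L=600M(\gamma+1).
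\]
If $e$ has rank $\rho\in\{1,2,3\}$ for agent $v$, put $w_v(e)=R^3-R^{\rho-1}$.

We build a signed graph $\K_0$. Each agent is an organization and owns one positive vertex, its hub. For a project $e$ with members $v_1,\dots,v_r$, create new organizations $g_1,\dots,g_r$, its \emph{guards}. Indices are taken modulo $r$. Link $j$ of $e$ leads from the hub of $v_j$ to the hub of $v_{j+1}$ through
\begin{itemize}
\item $w_{v_j}(e)-1$ positive vertices of $v_j$;
\item $L$ positive vertices of $g_j$ and $L$ negative vertices of $g_{j-1}$;
\item if $j=1$, a further $\gamma$ positive vertices of $g_1$.
\end{itemize}
Add $\gamma$ transfers from $g_1$ to each other guard of $e$.

Let $Z$ be the number of vertices of $\K_0$. Let $\K$ consist of $T=(4Z(Z+2))^{\lceil1/\xi\rceil}$ disjoint copies of $\K_0$, all with the same organizations. The economy $\G(\K)$ has polynomial size, with $n\le Z$ and $m\le2TZ$. The number $d$ of donors in a solution is at most $2n+m^{1-\xi}\le4ZT^{1-\xi}$, so $d(Z+2)\le T$.

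\emph{Decoding.} Given a solution, take the packing from Lemma~\ref{lem:signed}(b). Discard everything in the at most $d$ copies that contain a path. This leaves a packing $\Pi$ without paths such that
\begin{equation}\label{eq:decode}
\hat u_P\le s_P(\Pi)+dZ+2d\le s_P(\Pi)+T\qquad\text{for all }P .
\end{equation}
Let $y_{e,j}$ be the fraction of the $T$ copies in which $\Pi$ uses link $j$ of $e$. We also write $y_{e,v}$ for $y_{e,j}$ when $v=v_j$. Each hub is used at most once, so $\sum_{f\ni v}y_{f,v}\le1$. We show that $x_e=y_{e,1}$ is $\varepsilon$-stable.

\emph{Condition (S1).} By Lemma~\ref{lem:signed}(a) and \eqref{eq:decode}, each guard satisfies
\[
0\le\hat u_{g_j}/T\le L(y_{e,j}-y_{e,j+1})+\gamma+1 .
\]
Hence $y_{e,j+1}\le y_{e,j}+1/(600M)$. Following these inequalities around the project gives $|y_{e,j}-x_e|\le\varepsilon/6$ for all $j$. An agent has at most three projects, so (S1) holds.

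\emph{Condition (S2).} There is nothing to prove if $x_e\ge1-\varepsilon$. Otherwise let $\Gamma$ be the set of guards of $e$. We have $s_\Gamma(\Pi)=\gamma x_eT$, so \eqref{eq:decode} gives
\[
\hat u_\Gamma+|\Gamma|\le T\bigl(\gamma(1-\varepsilon)+1+M\bigr)=\gamma T .
\]
The members and guards of $e$ can run the cycle of $e$ in every copy. Each member $v$ then obtains $Tw_v(e)$, guard $g_1$ obtains $\gamma T$, and the other guards obtain $0$. By the last display, the transfers can make every guard strictly better off than in the given solution. The solution is stable, so some member $v$ has $\hat u_v\ge Tw_v(e)$.

Let $\rho$ be the rank of $e$ for $v$, and put $\theta=1-\sum_{f\succeq_ve}y_{f,v}$. Projects ranked below $e$ have weight at most $R^3-R^\rho$, and their values $y_{f,v}$ sum to at most $\theta$. By \eqref{eq:decode},
\[
R^3-R^{\rho-1}-1\le\sum_{f\ni v}w_v(f)y_{f,v}\le(1-\theta)R^3+\theta(R^3-R^\rho).
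\]
Thus $\theta\le2/R=\varepsilon/2$, and
\[
\sum_{f\succeq_ve}x_f\ge1-\frac\varepsilon2-3\cdot\frac\varepsilon6=1-\varepsilon .
\]
So (S2) holds, and the theorem follows from Lemma~\ref{lem:pref}.
\end{proof}

\end{document}
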